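\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of the Hard Lefschetz Theorem\\ for Flag Varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

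\begin{abstract}
Patimo determined when the cohomology of a flag variety, over an infinite field of characteristic $p$, contains a class with the hard Lefschetz property. We give a short proof of this theorem. It needs no computer, and for $p$ larger than the dimension it treats all root systems at once.
\end{abstract}

\section{Introduction}

On a smooth complex projective variety of dimension $d$, the $k$-th power of an ample class identifies the rational cohomology groups of degrees $d-k$ and $d+k$. This is the hard Lefschetz theorem. With coefficients in a field of characteristic $p>0$ its conclusion may fail, even for every class of degree $2$.

\begin{dfn}
Let $V=V^0\oplus\dots\oplus V^{2d}$ be a graded vector space of finite dimension. An endomorphism $E$ of degree $2$ has the \emph{Hard Lefschetz Property} (HLP) if $E^k:V^{d-k}\to V^{d+k}$ is bijective for $k=1,\dots,d$. A cohomology class of degree $2$ on a variety of complex dimension $d$ has the HLP if the cup product with it does.
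\end{dfn}

Let $X=G/B$ be the flag variety of a complex semisimple group. Motivated by Lusztig's conjecture on modular characters, Patimo \cite{Pa} posed and answered the following question.

\begin{question}\label{question}
Given an infinite field $\kk$ of characteristic $p$, when does $H^2(X,\kk)$ contain a class with the HLP?
\end{question}

Apart from three exceptions in rank two, this happens exactly when $p>\dim X$. The proof in \cite{Pa} degenerates the Bruhat graph of $X$ to a product of graphs attached to maximal parabolic subgroups. These are then examined type by type, and the five exceptional types are done by computer. A second computer calculation excludes $p=5$ in types $B_3$, $C_3$ and $F_4$. Over the real numbers, McDaniel \cite{Mc} had earlier used a similar induction, also with a type-by-type analysis.

We keep the induction, but use one parabolic subgroup $P$ defined in the same way in every type: the one attached to the dominant short root $\theta$. Multiplication by $\theta$ on $H^*(G/P)$ is then a principal nilpotent acting on the representation of highest weight $\theta$, with the zero weight space skipped. This holds over $\Z$, so the HLP follows from an elementary fact about $\sl_2$. The second computer calculation is replaced by the remark that a certain determinant is a fifth power, and that its fifth root has more linear factors than its degree allows. The classification of root systems is needed only for $p\le\dim X$.

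Several of the ingredients are known. The fibration argument is that of \cite[Theorem~2]{Mc}; see also \cite{HW}. The use of $\sl_2$ for tensor products is classical, and appears in characteristic $p$ in \cite[\S6]{Pa}. The use of the degree formula to exclude small primes is taken from \cite[\S2]{Pa}. Chevalley's formula was written in terms of roots by Juteau \cite{Ju} and by Chaput and Perrin \cite{CP}, and explicit formulas for the representation can be found in \cite[Chapter~5A]{Ja}. The comparison with a principal nilpotent is well known for minuscule weights \cite{Pr,Gr}, and in characteristic $0$ it is an aspect of the geometric Satake equivalence \cite{Gi}. We prove directly the forms of these results that we need.

\subsection*{Structure of the paper}

The theorem is stated in \S2, together with the classical facts on which the proof relies. In \S3 we recall the $\sl_2$ criterion for the HLP, and in \S4 we use it to pass from the base and the fibre of $G/B\to G/P$ to the total space. The base is treated in \S5, and the primes $p\le\dim X$ in \S6. The proof is assembled in \S7.

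\section{Main result}

Throughout, $\kk$ is an infinite field of characteristic $p>0$, and cohomology has coefficients in $\kk$ unless we say otherwise. The group $G$ is semisimple but need not be simple, and we may take it to be simply connected. We write $\Phi\supset\Phi^+$ for its roots and positive roots, $W$ for its Weyl group and $d=|\Phi^+|=\dim X$. The simple roots are $\alpha_1,\dots,\alpha_n$, the simple reflections are $s_1,\dots,s_n$, and the fundamental weights are $\varpi_1,\dots,\varpi_n$. The height $\hgt\beta$ of a root is the sum of its coefficients in the simple roots.

We use the following standard facts; see \cite{BGG}. The group $H^2(X,\Z)$ is the weight lattice, and the action of $W$ on it extends to an action on $H^*(X,\Z)$ by graded ring automorphisms. Let $P\supseteq B$ be a parabolic subgroup. Then $H^*(G/P,\Z)$ is free on the Schubert classes, and $H^*(G/P)$ is a subring of $H^*(X)$. Its part of degree $2$ consists of the classes orthogonal to the simple coroots of the Levi subgroup of $P$. The fibre $P/B$ is again the flag variety of a semisimple group, and the restriction $H^*(X)\to H^*(P/B)$ is onto.

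We also need two formulas. Let $\mu$ be a dominant weight, and let $P$ be the parabolic subgroup whose Weyl group is the stabilizer of $\mu$. For $\beta\in W\mu$, let $w_\beta$ be the shortest element of $W$ with $w_\beta\mu=\beta$, and let $\ell(\beta)$ be its length. Denote by $\sigma_\beta\in H^{2\ell(\beta)}(G/P,\Z)$ the Schubert class of $w_\beta$. \emph{Chevalley's formula} \cite[Lemma~8.1]{FW}, written with reflections acting on the left, says that
\begin{equation}\label{chevalley}
\mu\cdot\sigma_\beta=\sum_\gamma\pair{\beta}{\gamma}\,\sigma_{s_\gamma\beta},
\end{equation}
where $\gamma$ runs over the roots with $\pair{\beta}{\gamma}>0$ and $\ell(s_\gamma\beta)=\ell(\beta)+1$.

Let $m_1,\dots,m_n$ be the exponents of $W$. Their sum is $d$, and $\prod_{\alpha\in\Phi^+}\hgt\alpha=\prod_i m_i!$ by \cite[\S3.20]{Hu}. The \emph{degree formula} (see \cite{St}) can therefore be written as
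\begin{equation}\label{degree}
\int_X\lambda^d=\frac{d!}{m_1!\cdots m_n!}\prod_{\alpha\in\Phi^+}\pair{\lambda}{\alpha}.
\end{equation}
This is an identity between integer polynomials in the coordinates of $\lambda=\sum x_i\varpi_i$, so it holds over $\kk$ as well.

The answer to Question \ref{question} is as follows.

\begin{teo}[Patimo {\cite[Theorem~2.2]{Pa}}]\label{main}
Some class in $H^2(X,\kk)$ has the HLP if and only if either $p>|\Phi^+|$ or
\begin{equation}\label{exceptions}
(\Phi,p)\in\{(A_2,2),\ (B_2,3),\ (G_2,5)\}.
\end{equation}
\end{teo}

In each of the cases \eqref{exceptions} the exponents are $1$ and $p$, so that $d=p+1$.

\section{Hard Lefschetz for Tensor Products}

In this section we centre the grading: for $V=V^0\oplus\dots\oplus V^{2d}$ we put $V_j=V^{d+j}$. Let $E$ be an endomorphism of degree $2$. A \emph{partner} of $E$ is an endomorphism $F$ of degree $-2$ such that $EF-FE$ acts on each $V_j$ as the scalar $j$.

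\begin{lemma}\label{sl2}
If $E$ has the HLP, then it has a partner. The converse holds if $p>d$.
\end{lemma}

\begin{proof}
If $E$ has the HLP, the Lefschetz decomposition gives a basis of $V$ made of strings $v,Ev,\dots,E^kv$ with $v\in V_{-k}$ and $E^{k+1}v=0$. Setting $Fv=0$ and $FE^av=a(k-a+1)E^{a-1}v$ on each string defines a partner.

Conversely, let $F$ be a partner and let $p>d$. Induction on $a\ge1$ gives
\begin{equation}\label{commute}
FE^av=E^aFv+a(k-a+1)E^{a-1}v\qquad\text{for all }v\in V_{-k}.
\end{equation}
Suppose that $E^kv=0$ for some non-zero $v\in V_{-k}$, with $k$ as large as possible. Taking $a=k+2$ in \eqref{commute} gives $E^{k+2}Fv=0$, so $Fv=0$ by maximality. Now \eqref{commute} gives $F^kE^kv=(k!)^2v$. This is non-zero because $k\le d<p$, a contradiction. Hence $E^k:V_{-k}\to V_k$ is injective for all $k$. Reversing the grading exchanges the roles of $E$ and $F$, so $F^k:V_k\to V_{-k}$ is injective too. Thus both maps are bijective.
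\end{proof}

\begin{cor}\label{tensor}
Let $E$ and $E'$ have the HLP on spaces $V$ and $V'$ with top degrees $2d$ and $2d'$. If $p>d+d'$, then $E\otimes1+1\otimes E'$ has the HLP on $V\otimes V'$.
\end{cor}

\begin{proof}
If $F$ and $F'$ are partners of $E$ and $E'$, then $F\otimes1+1\otimes F'$ is a partner of $E\otimes1+1\otimes E'$.
\end{proof}

\section{The Degeneration of a Fibration}

\begin{prop}\label{fibration}
Assume $p>\dim X$, and let $P\supseteq B$ be a parabolic subgroup. If $Y=G/P$ and $Z=P/B$ both have a class with the HLP, then so does $X$.
\end{prop}

\begin{proof}
Let $\mu\in H^2(Y)$ and $\nu\in H^2(Z)$ have the HLP. Choose a graded linear section $z\mapsto\tilde z$ of the restriction $H^*(X)\to H^*(Z)$. By the Leray--Hirsch theorem, $y\otimes z\mapsto y\tilde z$ identifies $H^*(Y)\otimes H^*(Z)$ with $H^*(X)$. Multiplication by $\mu$ becomes $\mu\otimes1$. Multiplication by $\tilde\nu$ is $H^*(Y)$-linear and induces $\nu$ on the fibre. So it becomes $1\otimes\nu+\sum_{j\ge1}N_j$, where $N_j$ raises the degree of the first factor by $2j$.

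For $t\in\kk^*$, let $g_t$ act on $H^{2j}(Y)\otimes H^*(Z)$ as the scalar $t^j$. Conjugation by $g_t$ turns multiplication by $t^{-1}\mu+\tilde\nu$ into
\[
E_t=\mu\otimes1+1\otimes\nu+\sum_{j\ge1}t^jN_j.
\]
The determinants of the maps $E_t^k:H^{d-k}(X)\to H^{d+k}(X)$ are polynomials in $t$. They do not vanish at $t=0$, by Corollary \ref{tensor}. Hence $t^{-1}\mu+\tilde\nu$ has the HLP for all but finitely many $t\in\kk^*$.
\end{proof}

\section{Hard Lefschetz for the Quasi-minuscule Flag Varieties}

In this section $\Phi$ is irreducible. Let $R$ be the set of short roots; if there is only one root length, all roots count as short. Then $R$ is a single $W$-orbit, and
\[
\pair{\beta}{\gamma}\in\{-1,0,1\}\qquad\text{for }\beta\in R\text{ and }\gamma\in\Phi\setminus\{\pm\beta\}.
\]
Let $\theta$ be the dominant element of $R$ and put $m=\hgt\theta$. Let $Y=G/P$ be the variety attached to $\mu=\theta$ in \S2. We write $i\sim j$ if $\alpha_i$ and $\alpha_j$ are both short and are joined in the Dynkin diagram.

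\begin{prop}\label{base}
The variety $Y$ has dimension $2m-1$. If $p>2m$, then $\theta$ has the HLP on $H^*(Y)$.
\end{prop}

We first compute multiplication by $\theta$, and then find the same formulas in a representation of $G$. Both steps use the following property of shortest coset representatives:
\begin{equation}\label{step}
\pair{\beta}{\alpha_i}>0\quad\Longrightarrow\quad w_{s_i\beta}=s_iw_\beta\ \text{ and }\ \ell(s_i\beta)=\ell(\beta)+1.
\end{equation}
Indeed, the hypothesis says that $w_\beta^{-1}\alpha_i$ is a positive root not orthogonal to $\theta$. So $s_iw_\beta$ is longer than $w_\beta$, and it keeps positive the positive roots orthogonal to $\theta$.

\begin{lemma}\label{schubert}
For $\beta\in R$ we have $\ell(\beta)=m-\hgt\beta$ if $\beta$ is positive, and $\ell(\beta)=m-1-\hgt\beta$ if $\beta$ is negative. Moreover,
\begin{align}
\theta\cdot\sigma_\beta&=\sum_{i:\ \pair{\beta}{\alpha_i}=1}\sigma_{\beta-\alpha_i}&&\text{if $\beta\in R$ is not simple,}\label{outer}\\
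\theta\cdot\sigma_{\alpha_i}&=2\sigma_{-\alpha_i}+\sum_{j\sim i}\sigma_{-\alpha_j}&&\text{if }\alpha_i\in R.\label{middle}
\end{align}
\end{lemma}

\begin{proof}
Every element of $R$ is reached from $\theta$ by steps $\beta\mapsto s_i\beta$ as in \eqref{step}. Such a step keeps the sign and lowers the height by one, unless it is $\alpha_i\mapsto-\alpha_i$, which lowers the height by two. This gives the formula for $\ell(\beta)$.

Consider a term of \eqref{chevalley}. If $\beta$ is not simple, the condition on lengths says that $\hgt s_\gamma\beta=\hgt\beta-1$, that is, $\pair{\beta}{\gamma}\hgt\gamma=1$. So $\gamma$ is simple and the coefficient is $1$, which gives \eqref{outer}. If $\beta=\alpha_i$, the condition says that $s_\gamma\alpha_i=-\alpha_j$ for some short simple root $\alpha_j$, that is, $\alpha_i+\alpha_j=\pair{\alpha_i}{\gamma}\gamma$. The solutions are $j=i$ and $\gamma=\alpha_i$, with coefficient $2$, and $j\sim i$ and $\gamma=\alpha_i+\alpha_j$, with coefficient $1$.
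\end{proof}

Let $e_i,f_i,h_i$ be Chevalley generators of the Lie algebra of $G$. Let $L$ be its irreducible complex representation of highest weight $\theta$.

\begin{lemma}\label{module}
There are non-zero vectors $v_\beta\in L$ of weight $\beta$, for $\beta\in R$, and $u_i\in L$ of weight $0$, for $\alpha_i\in R$, whose $\Z$-span $M$ is stable under all the $e_j$ and $f_j$. They can be chosen so that $E=\sum_jf_j$ satisfies
\begin{align}
Ev_\beta&=\sum_{i:\ \pair{\beta}{\alpha_i}=1}v_{\beta-\alpha_i}&&\text{if $\beta\in R$ is not simple,}\label{outer2}\\
E^2v_{\alpha_i}&=2v_{-\alpha_i}+\sum_{j\sim i}v_{-\alpha_j}&&\text{if }\alpha_i\in R.\label{middle2}
\end{align}
\end{lemma}

\begin{proof}
The operators $n_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ satisfy the braid relations \cite{Ti}, so reduced expressions define operators $n_w$ for $w\in W$. Fix a highest weight vector $v_\theta$ and put $v_\beta=n_{w_\beta}v_\theta$.

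No weight of $L$ is longer than $\theta$. Hence $e_iv_\beta=0$ if $\pair{\beta}{\alpha_i}\ge0$, and $f_iv_\beta=0$ if $\pair{\beta}{\alpha_i}\le0$. If $a=\pair{\beta}{\alpha_i}>0$, then $v_\beta$ is a highest weight vector for the $i$-th copy of $\sl_2$, and \eqref{step} gives $v_{s_i\beta}=n_iv_\beta=f_i^av_\beta/a!$. When $a=1$ this yields
\[
f_iv_\beta=v_{\beta-\alpha_i},\qquad e_iv_{\beta-\alpha_i}=v_\beta.
\]
When $a=2$ we have $\beta=\alpha_i$. We then put $u_i=f_iv_{\alpha_i}$ and obtain
\[
u_i=e_iv_{-\alpha_i},\qquad e_iu_i=2v_{\alpha_i},\qquad f_iu_i=2v_{-\alpha_i}.
\]
It remains to apply $e_j$ and $f_j$ to $u_i$ for $j\neq i$. If $\alpha_j$ is long, both give $0$, since $\pm\alpha_j$ are not weights of $L$. If $\alpha_j$ is short, we use
\[
e_ju_i=f_ie_jv_{\alpha_i},\qquad f_ju_i=e_if_jv_{-\alpha_i}.
\]
By the formulas above, these vectors are $v_{\alpha_j}$ and $v_{-\alpha_j}$ if $j\sim i$, and are $0$ otherwise. So $M$ is stable. Summing over the $f_j$ gives \eqref{outer2} and, since $Ev_{\alpha_i}=u_i$, also \eqref{middle2}.
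\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
By Lemma \ref{schubert}, $\dim Y=\ell(-\theta)=2m-1$.

Grade $V=M\otimes_\Z\kk$ by putting $v_\beta$ in $V_{-2\hgt\beta}$ and $u_i$ in $V_0$. Then $V_j=0$ for $|j|>2m$, and $E$ has degree $2$. Write $\sum_{\alpha\in\Phi^+}\alpha^\vee=\sum_ic_i\alpha_i^\vee$ with $c_i\in\Z$, and put $F=\sum_ic_ie_i$. The operator $EF-FE=-\sum_ic_ih_i$ kills the $u_i$ and multiplies $v_\beta$ by $-2\hgt\beta$. So $F$ is a partner of $E$. As $p>2m$, Lemma \ref{sl2} shows that
\[
E^{2j}:V_{-2j}\longrightarrow V_{2j}
\]
is bijective for $1\le j\le m$. Now compare \eqref{outer2} and \eqref{middle2} with \eqref{outer} and \eqref{middle}. Under $v_\beta\leftrightarrow\sigma_\beta$, each application of $E$ is one multiplication by $\theta$, except that the two steps $V_{-2}\to V_0\to V_2$ together make up a single one. The bijection above is therefore
\[
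\theta^{2j-1}:H^{2(m-j)}(Y)\longrightarrow H^{2(m+j-1)}(Y).
\]
Since $Y$ has no odd cohomology, these are all the maps required by the HLP.
\end{proof}

\begin{ex}
In type $E_8$ we have $m=29$, so $\theta$ has the HLP on $Y$ for every $p\ge59$. The largest prime in the list of failures computed in \cite[\S5]{Pa} for this variety is $53$.
\end{ex}

\section{Hard Lefschetz for Small Primes}

We begin with the three exceptions.

\begin{lemma}\label{ranktwo}
In the cases \eqref{exceptions}, some class in $H^2(X)$ has the HLP.
\end{lemma}

\begin{proof}
The spaces $H^{2j}(X)$ with $0<j<d$ all have dimension $2$. So $\lambda$ has the HLP as soon as $\lambda^d\ne0$ and $\lambda^{d-2}:H^2(X)\to H^{2d-2}(X)$ is bijective. Each condition is the non-vanishing of a polynomial in $\lambda$. As $\kk$ is infinite, it is enough to satisfy them separately.

The constant in \eqref{degree} is $d=p+1$. Comparing the coefficients of $x_1^d$ and of $x_1^{d-1}x_2$ in that formula gives
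\[
\int_X\varpi_1^d=0,\qquad\int_X\varpi_1^{d-1}\varpi_2=c,\qquad\text{where }c=\prod_{\alpha\in\Phi^+\setminus\{\alpha_2\}}\pair{\varpi_1}{\alpha}.
\]
The factors of $c$ are positive, and are at most $1$, $2$, $3$ in types $A_2$, $B_2$, $G_2$ respectively. So $dc\ne0$ in $\kk$, and $\int_X\lambda^d$ is a non-zero polynomial. Moreover, the form $(a,b)\mapsto\int_X\varpi_1^{d-2}ab$ on $H^2(X)$ has determinant $-c^2\neq0$, so $\lambda=\varpi_1$ satisfies the second condition.
\end{proof}

Let $r(\Phi)$ be the sum of the remainders, in $\{0,\dots,p-1\}$, of the exponents modulo $p$. This number is additive over the components of $\Phi$ and is congruent to $d$ modulo $p$. It is positive if $\Phi\ne\emptyset$, because $1$ is an exponent. The $p$-adic valuation of the constant in \eqref{degree} is
\[
\sum_{k\ge1}\Big(\lfloor d/p^k\rfloor-\sum_i\lfloor m_i/p^k\rfloor\Big).
\]
All terms are non-negative and the first one is $\lfloor r(\Phi)/p\rfloor$. Hence
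\begin{equation}\label{carry}
\lambda^d\ne0\ \text{ for some }\lambda\in H^2(X)\quad\Longrightarrow\quad r(\Phi)<p.
\end{equation}

\begin{lemma}\label{list}
Let $\Phi$ be irreducible, with $r(\Phi)<p$ and with some exponent at least $p$. Then either $(\Phi,p)$ is as in \eqref{exceptions}, or $\Phi\in\{B_3,C_3,F_4\}$, $p=5$ and $r(\Phi)=4$.
\end{lemma}

\begin{proof}
We read off the exponents from \cite[\S3.7]{Hu}. In type $A_n$ they are $1,\dots,n$, so $r(\Phi)\ge p(p-1)/2$. This forces $p=2$, and then $n=2$. Every other type has at least two odd exponents, so there $p$ is odd.

In types $B$, $C$, $D$ the numbers $1,3,\dots,p$ are exponents, and they contribute $(p-1)^2/4$ to $r(\Phi)$. So $p\in\{3,5\}$, and $p+2$ is not an exponent. This leaves $B_2$ for $p=3$, and $B_3$, $C_3$, $D_4$ for $p=5$. In the last three cases $r(\Phi)$ is $4$, $4$, $7$.

For the remaining types we list $r(\Phi)$ for all odd primes up to the largest exponent.
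\begin{center}
\begin{tabular}{|c|l|ccccccccc|}
\hline
$\Phi$&exponents&$p=3$&5&7&11&13&17&19&23&29\\
\hline
$G_2$&$1,5$&3&\textbf{1}&&&&&&&\\
$F_4$&$1,5,7,11$&6&\textbf{4}&10&13&&&&&\\
$E_6$&$1,4,5,7,8,11$&9&11&15&25&&&&&\\
$E_7$&$1,5,7,9,11,13,17$&9&13&21&30&37&46&&&\\
$E_8$&$1,7,11,13,17,19,23,29$&12&20&22&32&42&52&63&74&91\\
\hline
\end{tabular}
\end{center}
Only the two entries in bold are smaller than $p$.
\end{proof}

A class fixed by a reflection never has the HLP; see \cite[\S3]{MNW} for the real case. The next proof combines a quantitative form of this observation with the Frobenius map.

\begin{lemma}\label{five}
Let $p=5$ and $\Phi\in\{B_3,C_3,F_4\}$. Then $\lambda^{d-4}:H^4(X)\to H^{2d-4}(X)$ is not bijective for any $\lambda\in H^2(X)$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Let $b=\dim H^4(X)$ be the number of elements of length two in $W$. Put $q=(d-4)/5$ and $\delta=b-2(n-1)$. We have
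\[
(d,q,b,\delta)=(9,1,5,1)\ \text{ for $B_3$ and $C_3$},\qquad(d,q,b,\delta)=(24,4,9,3)\ \text{ for $F_4$}.
\]

We claim that the kernel of our map has dimension at least $\delta$ if $\pair{\lambda}{\alpha}=0$ for some root $\alpha$. Using the action of $W$, we may take $\alpha$ simple. Then $\lambda\in H^2(Y)$, where $X\to Y$ is the $\PP^1$-bundle given by the minimal parabolic subgroup of $\alpha$. So $\lambda^{d-4}$ sends $H^4(Y)$ into $H^{2d-4}(Y)$. The first space has dimension $b-(n-1)$. The second is Poincar\'e dual to $H^2(Y)$, so it has dimension $n-1$. The claim follows.

Let $T(y)$ be the $b\times b$ matrix of multiplication by $(\sum_iy_i\varpi_i^5)^q$ from $H^4(X)$ to $H^{2d-4}(X)$. Then $\det T(y)$ is a polynomial of degree at most $qb$ in $y_1,\dots,y_n$. For $\lambda=\sum x_i\varpi_i$, the matrix of $\lambda^{d-4}$ is $T(x_1^5,\dots,x_n^5)$. The linear forms
\[
l_\alpha(y)=\sum_i\pair{\varpi_i}{\alpha}\,y_i\qquad(\alpha\in\Phi^+)
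\]
have coefficients in $\mathbb{F}_5$, so $l_\alpha(x_1^5,\dots,x_n^5)=\pair{\lambda}{\alpha}^5$. By the claim, $T(y)$ has corank at least $\delta$ at every point of the hyperplane $l_\alpha=0$. The Smith normal form of $T$ over the local ring of this hyperplane then shows that $l_\alpha^\delta$ divides $\det T$.

The $d$ forms $l_\alpha$ are pairwise non-proportional. Indeed, for distinct positive roots $\alpha$ and $\beta$, the determinant $4-\pair{\alpha}{\beta}\pair{\beta}{\alpha}$ of their pairings with $\alpha^\vee$ and $\beta^\vee$ lies in $\{1,2,3,4\}$, so it is non-zero in $\kk$. Thus $\det T$ has a factor of degree $d\delta$. But $qb<d\delta$, since $5<9$ and $36<72$. Hence $\det T=0$.
\end{proof}

\begin{rmk}
Two points in \cite[Remark~2.1]{Pa} differ from our account; neither affects the theorem. First, the failure at $p=5$ is attributed there to $\lambda^{d-2}$. In type $B_3$ that map is bijective for general $\lambda$. Its determinant is, up to a unit, the Hessian of $\det(t_i^{2j-1})_{1\le i,j\le3}$, in which $t_1^{11}t_2^9t_3$ has coefficient $\pm1$ modulo $5$. Second, only irreducible root systems are listed there as escaping the obstruction from \eqref{degree}. Some reducible ones escape it too: for $B_2\times A_1$ the constant is $20$, which is prime to $3$. They are treated below.
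\end{rmk}

\section{Proof of Theorem \ref{main}}

Assume first that $p>d$. We argue by induction on $d$. If $d\le1$, then $X$ is a point or $\PP^1$ and the statement is clear. If $d\ge2$, then $p$ is odd. Let $\theta$ be the dominant short root of one component of $\Phi$, let $m$ be its height, and let $P$ be the parabolic subgroup attached to $\theta$. Then $G/P$ is the variety $Y$ of \S5 for that component. We have $2m-1=\dim Y\le d<p$, and therefore $2m<p$ because $p$ is odd. So $G/P$ has a class with the HLP by Proposition \ref{base}, and $P/B$ has one by induction. Proposition \ref{fibration} gives one on $X$.

The cases \eqref{exceptions} are covered by Lemma \ref{ranktwo}.

Conversely, assume that $p\le d$ and that $\lambda$ has the HLP. By \eqref{carry} we have $r(\Phi)<p\le\sum m_i$, so some component $\Phi_1$ of $\Phi$ has an exponent at least $p$. Lemma \ref{list} applies to $\Phi_1$. If $\Phi=\Phi_1$, then Lemma \ref{five} leaves only the cases \eqref{exceptions}, as required.

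It remains to rule out $\Phi=\Phi_1\sqcup\Phi_2$ with $\Phi_2\ne\emptyset$. In that case write $X=X_1\times X_2$, $\lambda=\lambda_1+\lambda_2$ and $d=d_1+d_2$. The positive integers $r(\Phi_1)$ and $r(\Phi_2)$ have sum less than $p$. Hence $p\nmid d_2$ and $r(\Phi_1)\neq p-1$. By Lemma \ref{list}, the latter implies that $\Phi_1$ has rank two and $d_1=p+1$. The map $\lambda_1^p:H^2(X_1)\to H^{2d_1}(X_1)$ goes from a plane to a line, so it kills some $v\ne0$. Since also $\lambda_2^{d_2+1}=0$, only one term survives in the binomial expansion:
\[
\lambda^{d-2}v=(\lambda_1+\lambda_2)^{p-1+d_2}\,v=\binom{p-1+d_2}{p-1}\lambda_1^{p-1}\lambda_2^{d_2}\,v.
\]
The coefficient is $(d_2+1)\cdots(d_2+p-1)/(p-1)!$, which is divisible by $p$ because $p\nmid d_2$. So $\lambda^{d-2}$ is not injective on $H^2(X)$, contradicting the HLP.\qed

\end{document}
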